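\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\numberwithin{equation}{section}\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\la{\langle}\def\ra{\rangle}
\def\fn{\mathfrak n}\def\fl{\mathfrak l}\def\fz{\mathfrak z}
\def\cH{\mathcal H}\def\cM{\mathcal M}\def\cS{\mathcal S}
\def\cG{\mathcal G}\def\cL{\mathcal L}
\def\bn{\bar\nabla}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\ext}{ext}

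\begin{document}

\title[Index formulas in pinched negative curvature]
{Index formulas for Dirac-Schr\"odinger operators on negatively curved manifolds of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the contribution of the cusps to the index of Dirac and Dirac-Schr\"odinger operators on complete manifolds of finite volume and pinched negative curvature. The dimension and the pinching constants are arbitrary, and the Dirac bundle need only have bounded curvature. The main term is an explicit series over conjugacy classes of the cusp group. It arises from a closed formula for $\eta$-invariants of arbitrary compact infranilmanifolds.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $n=m+1\ge2$ with finite volume and with sectional curvature between two negative constants. Let $E=E^+\oplus E^-$ be a supersymmetric Dirac bundle over $M$ with bounded curvature, and let $V$ be a smooth bounded Hermitian potential which exchanges $E^+$ and $E^-$. The \emph{Dirac-Schr\"odinger operator}
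\[
 D=\sum c(e_i)\nabla_{e_i}+V,\qquad c(X)^2=-|X|^2,
\]
has parts $D^\pm$ acting on sections of $E^\pm$. The Atiyah-Singer index density $\omega$ of $E$, which is zero for odd $n$, is integrable. The index problem asks by how much the index of $D^+$ differs from $\int_M\omega$.

For locally symmetric spaces and homogeneous bundles, the problem was solved by Barbasch and Moscovici \cite{BM}; see also \cite{Mu,St}. In variable curvature, the metric has no asymptotic model along the cusps, horospheres are only $C^2$, and any compact infranilmanifold can be the cross section of a cusp \cite{BK}. Ballmann, Br\"uning, and Carron developed their theory of Dirac-Schr\"odinger systems with Lipschitz coefficients \cite{BBC1} with this situation in mind. In \cite{BBC2} they showed that the extended index of a Dirac operator $D^+$ is the sum of $\int_M\omega$ and one correction term for each cusp. These terms were known for surfaces \cite{BB1} and, under strong pinching, for the Gauss-Bonnet operator \cite{BB2}. For homogeneous cusps, \cite{BBC2} expresses them through a limit of $\eta$-invariants, which is evaluated there for Heisenberg manifolds. For general cusps no formula seems to have been known.

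In this article we determine the correction terms for all $M$, $E$, and $V$ as above. Each has two parts. One is given in closed form in terms of the cusp group and the holonomy at infinity. The other is an integer between $0$ and the rank of $E^+$ which counts square integrable solutions on the cusp. This integer does depend on the metric (Example~\ref{exatorus}). It disappears if the index is taken on rapidly decreasing sections.

Our first result concerns a compact infranilmanifold $\Gamma\backslash N$ with a left-invariant metric. Denote by $\fn$ the Lie algebra of $N$ and by $\gamma_*\in\mathrm O(\fn)$ the linear part of $\gamma\in\Gamma$. A \emph{$\Gamma$-Clifford module} is a finite-dimensional Hermitian vector space $\Sigma$ with a skew-Hermitian Clifford action $c$ of $\fn$ and a unitary representation $\tau$ of $\Gamma$ such that $\tau(\gamma)c(X)\tau(\gamma)^{-1}=c(\gamma_*X)$. With an orthonormal basis $(X_i)$ of left-invariant vector fields, set
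\begin{equation}\label{inta}
 A=\sum c(X_i)X_i ,
\end{equation}
acting on maps $w:N\to\Sigma$ with $w(\gamma x)=\tau(\gamma)w(x)$.

Any $\gamma\in\Gamma$ is conjugate under $N$ to $\exp(X_\gamma)\gamma_*$, where $X_\gamma$ lies in the fixed subalgebra $\fl$ of $\gamma_*$. We say that $\gamma$ is of \emph{contact type} if $X_\gamma$ is non-zero and central in $\fl$, if $\dim\fl=2p+1$ is odd, and if $\lambda\wedge(d\lambda)^p\ne0$ for $\lambda\in\fl^*$ with $\lambda(X_\gamma)=1$. The centralizer of $\gamma$ in $\Gamma$ then acts on a coset of $\exp\fl$ with compact quotient. We let $v(\gamma)$ be the volume of this quotient with respect to $\lambda\wedge(d\lambda)^p$. We set $c_\gamma=c(e_0)\cdots c(e_{2p})$, where $(e_i)$ is an orthonormal basis of $\fl$ on which this form is positive.

\begin{theo}\label{theoeta}
The kernel of $A$ is the space $\Sigma^\Gamma$ of constant sections, and
\begin{equation}\label{inteta}
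 \eta(A)=4\sum_{[\gamma]}
 \frac{v(\gamma)\,\tr\big(c_\gamma\tau(\gamma)\big)}
 {(4\pi)^{p+1}\det(1-\gamma_*|\fl^\perp)} .
\end{equation}
The sum runs over the conjugacy classes of contact type in $\Gamma$, ordered by $|X_\gamma|$.
\end{theo}

Related computations exist for Heisenberg manifolds \cite{DS,BBC2,GR}, for certain three-step nilmanifolds \cite{vB}, and for flat manifolds \cite{MP}. Most of them start from an explicit spectrum, which is not available in general. We split $A$ along the center of $N$ into two anticommuting parts, as is familiar for circle bundles \cite{AB}, and argue by induction on $\dim N$.

We return to $M$. Far out in a cusp $U$, the cross sections are infranilmanifolds $\Gamma\backslash N$, and over them $E^+$ is associated to a $\Gamma$-Clifford module $\Sigma$. Its Clifford action is $X\mapsto c(X)c(T)$, where $T$ is the unit normal pointing to infinity. Its representation $\tau$ is the limit of the holonomy of $E^+$ along loops which are pushed to infinity. We call these data a \emph{model} of $U$; see Definition~\ref{model}. We let $\delta(U)$ be one half of the right hand side of \eqref{inteta} and set $h(U)=\dim\Sigma^\Gamma$.

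Let $\varrho$ be the distance from a point of $M$. A section $w$ has \emph{moderate growth} along $U$ if $e^{\Lambda\varrho}w\in L^2(U)$ for some $\Lambda\in\R$. It is \emph{rapidly decreasing} along $U$ if this holds for all $\Lambda$. For a set $J$ of cusps with complement $J'$, let $\cM_J^\pm$ be the space of solutions of $D^\pm w=0$ which have moderate growth along the cusps in $J$ and are rapidly decreasing along those in $J'$. Our main result is the following.

\begin{theo}\label{theoind}
The numbers $\delta(U)$ and $h(U)$ are the same for all sufficiently deep models of $U$. The spaces $\cM_J^\pm$ have finite dimension, and
\begin{equation*}
 \dim\cM_J^+-\dim\cM_{J'}^-
 =\int_M\omega+\sum_U\delta(U)
 +\frac12\sum_{U\in J}h(U)-\frac12\sum_{U\in J'}h(U).
\end{equation*}
\end{theo}

For $\bar\partial$ on a hyperbolic surface, this is the Riemann-Roch formula for cusp forms and modular forms. There is also an analogue of the constant term of a modular form. Let $\cG^\pm(U)$ be the space of germs at infinity of solutions of $D^\pm w=0$ on $U$ with moderate growth, modulo rapidly decreasing ones. Let $\ell^\pm(U)$ be the dimension of the subspace of square integrable germs. As in \cite{BBC2}, let $h^\pm_\infty$ be the dimension of the space of extended solutions of $D^\pm$ modulo $L^2$-solutions; the definitions are recalled in Section~\ref{secext}.

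\begin{theo}\label{theoext}
We have $\dim\cG^\pm(U)=h(U)$ and $\ell^+(U)+\ell^-(U)\le h(U)$. The extended index and the $L^2$-index of $D^+$ are
\begin{align*}
 \ind D^+_{\ext}&=\int_M\omega+\sum_U\Big(\delta(U)+\frac{h(U)}2-\ell^-(U)\Big),\\
 \ind_{L^2}D^+&=\int_M\omega+\sum_U\Big(\delta(U)+\frac{\ell^+(U)-\ell^-(U)}2\Big)
 -\frac{h^+_\infty-h^-_\infty}2 ,
\end{align*}
where $h^\pm_\infty=0$ if $D$ is a Fredholm operator. In all cases,
\begin{equation}\label{intineq}
 \Big|\ind_{L^2}D^+-\int_M\omega-\sum_U\delta(U)\Big|\le\frac12\sum_Uh(U).
\end{equation}
\end{theo}

Hirzebruch conjectured that the signature defects of the cusps of Hilbert modular varieties are values of $L$-series; see \cite{ADS,Mu} for proofs. Our last result is a counterpart in pinched negative curvature. It evaluates the integral of the $L$-form, whose homotopy invariance was studied by Cheeger and Gromov \cite{CG}.

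Let $M$ be oriented and $n=4k$. Orient the cross sections as the boundary of the compact part of $M$. For $\gamma$ of contact type, split $\fl^\perp$ into oriented planes which $\gamma_*$ rotates by angles $\theta_j$. Let $o(\gamma)=1$ if the orientation of $\fl$ by $\lambda\wedge(d\lambda)^p$, followed by these planes, is the orientation of $\fn$, and let $o(\gamma)=-1$ otherwise. Let $s(U)$ be the signature of the symmetric form $\alpha\wedge d\beta$ on the $\Gamma$-invariant part of $\Lambda^{2k-1}\fn^*$.

\begin{theo}\label{theosig}
The signature of $M$ is
\[
 \sign(M)=\int_ML+\sum_U\bigg((-1)^{k+1}\sum_{[\gamma]}
 \frac{o(\gamma)v(\gamma)}{\pi^{p+1}}\prod_j\cot\frac{\theta_j}2\;-\;s(U)\bigg).
\]
\end{theo}

The tangential operators on a cusp have a finite-dimensional part of low energy, in the terminology of Lott \cite{Lo}, and this part need not converge at infinity. We suppress it with a large exponential weight. That a large potential can override small eigenvalues was observed, in another setting, by Br\"uning and Moscovici \cite{BrM}. Here the resulting estimate needs only first order bounds on the geometry and small cross sections. This allows us to replace a cusp by a homogeneous cylinder without changing the weighted index.

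Theorem~\ref{theoeta} is proved in Chapter~\ref{chapeta}. Chapter~\ref{chapgeo} contains the geometric preparations, Chapter~\ref{chapind} the proofs of Theorems~\ref{theoind} and~\ref{theoext}, and Chapter~\ref{chapsig} the proof of Theorem~\ref{theosig}. A classical summation formula is derived in the appendix. The letter $C$ stands for constants whose value is allowed to vary.

\tableofcontents

\section{Eta invariants of infranilmanifolds}\label{chapeta}

\subsection{Elements of contact type}
Let $N$ be a simply connected nilpotent Lie group with an inner product on $\fn$. Let $\Phi$ be a finite group which acts on $N$ by isometric automorphisms. An element $\gamma=u\varphi$ of $N\rtimes\Phi$ acts on $N$ by $x\mapsto u\varphi(x)$, and we write $\gamma_*=\varphi$. A compact \emph{infranilmanifold} is the quotient of $N$ by a discrete, cocompact, torsion-free subgroup of $N\rtimes\Phi$.

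\begin{lem}\label{normal}
Let $\gamma\in N\rtimes\Phi$, and let $\fl$ be the fixed subalgebra of $\varphi=\gamma_*$. Then the set $P_\gamma$ of all $x\in N$ such that $x^{-1}\gamma x=\exp(X)\varphi$ for some $X\in\fl$ is a coset $x\exp\fl$.
\end{lem}

\begin{proof}
Let $k$ be the order of $\varphi$ and write $\gamma^k=\exp(kY)$. Since roots in $N$ are unique, $\exp Y$ commutes with $\gamma$, and $\gamma'=\gamma\exp(-Y)$ has finite order. Such an element has a fixed point in $N$. Indeed, by induction it has one modulo the center, and on the affine space over that point it acts affinely and with finite order.

If $x$ is fixed by $\gamma'$, then $x^{-1}\gamma'x=\varphi$. This element commutes with $x^{-1}\exp(Y)x$, so $x\in P_\gamma$. Conversely, if $x\in P_\gamma$, then taking $k$-th powers gives $x\exp(X)x^{-1}=\exp Y$, so $\gamma'=x\varphi x^{-1}$. Hence $P_\gamma$ is the fixed point set of $\gamma'$, which is $x\exp\fl$.
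\end{proof}

The vector $X$ is unique up to the adjoint action of $\exp\fl$. If it is central in $\fl$, it is therefore unique, and we denote it by $X_\gamma$. Suppose in addition that $X_\gamma\ne0$ and $\dim\fl=2p+1$. Then $\lambda\wedge(d\lambda)^p$ is the same for all $\lambda\in\fl^*$ with $\lambda(X_\gamma)=1$. In fact, $d\lambda$ and the difference of two choices of $\lambda$ descend to the nilpotent Lie algebra $\fl/\R X_\gamma$, on which exact forms of top degree vanish. Thus the notion of contact type from the introduction is well defined.

A central vector in $\ker\lambda$ annihilates $\lambda\wedge(d\lambda)^p$. Hence, for $\gamma$ of contact type,
\begin{equation}\label{center}
 \text{the center of $\fl$ is equal to $\R X_\gamma$.}
\end{equation}

\subsection{The equivariant formula}
For the induction we need a more flexible setting. Let $\Gamma$ be a group with a homomorphism to $N\rtimes\Phi$. Assume that a normal subgroup $\Gamma_0$ of finite index is mapped isomorphically onto a lattice in $N$. Let $\Sigma$ be a $\Gamma$-Clifford module. For $\gamma$ of contact type, set
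\[
 a(\gamma)=\frac{4\tr(c_\gamma\tau(\gamma))}{(4\pi)^{p+1}\det(1-\gamma_*|\fl^\perp)},
 \qquad
 v_0(\gamma)=\int_{\Gamma_{0,\gamma}\backslash P_\gamma}|\lambda\wedge(d\lambda)^p| ,
\]
where $\Gamma_{0,\gamma}$ is the centralizer of $\gamma$ in $\Gamma_0$. Both are class functions.

Let $\cH$ be the $L^2$-space of maps $w:N\to\Sigma$ which are equivariant under $\Gamma_0$. The group $\Gamma/\Gamma_0$ acts on $\cH$ by $(\gamma w)(x)=\tau(\gamma)w(\gamma^{-1}x)$. This action commutes with the self-adjoint elliptic operator $A$ from \eqref{inta}. For a coset $F\in\Gamma/\Gamma_0$, set
\[
 \eta_F(s)=\sum_{\mu\ne0}\sign(\mu)\,|\mu|^{-s}\tr\big(F|\ker(A-\mu)\big).
\]

\begin{thm}\label{equiv}
The kernel of $A$ in $\cH$ consists of the constant maps. For $\gamma$ of contact type, $\Gamma_{0,\gamma}\backslash P_\gamma$ is compact. The function $\eta_F$ extends meromorphically, is regular at $0$, and
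\begin{equation}\label{etaf}
 \eta_F(0)=\lim_{R\to\infty}\sum_{|X_\gamma|\le R}v_0(\gamma)a(\gamma).
\end{equation}
The sums are finite and run over $\Gamma_0$-conjugacy classes of elements $\gamma\in F$ of contact type.
\end{thm}

\begin{proof}
We use induction on $\dim N$; for $N=\{1\}$ there is nothing to prove. Let $\fz$ be the center of $\fn$. Then $\Delta=\Gamma_0\cap\exp\fz$ is a lattice in $\exp\fz$, and we identify it with a lattice in $\fz$. Let $\bar N=N/\exp\fz$, with Lie algebra identified with $\fz^\perp$, and let $\bar\Gamma=\Gamma/\Delta$. Then $\bar\Gamma_0=\Gamma_0/\Delta$ is a lattice in $\bar N$. All $\gamma\in F$ have the same linear part $\varphi$. Its fixed space is $\fl=\fz^\varphi\oplus\bar\fl$, where $\bar\fl\subset\fz^\perp$.

\emph{Step 1: Decomposition along the center.}
For $\xi\in\fz$, let $\cH_\xi$ be the space of $w\in\cH$ with $w(x\exp Y)=e^{2\pi i\la\xi,Y\ra}w(x)$ for all $Y\in\fz$. Such $w$ take values in the subspace $\Sigma_\xi$ on which $\Delta$ acts by the character $e^{2\pi i\la\xi,\cdot\ra}$. This subspace is invariant under $\Gamma_0$ and Clifford multiplication. The space $\cH$ is the orthogonal sum of the $\cH_\xi$, the operator $A$ preserves them, and $F$ maps $\cH_\xi$ to $\cH_{\varphi\xi}$.

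On $\cH_0$, the operator $A$ is the one associated to $\bar\Gamma$, $\bar N$, and $\Sigma_0$. Denote its $\eta$-function by $\bar\eta_F$. For $\xi\ne0$, we have on $\cH_\xi$
\[
 A=2\pi|\xi|\varepsilon_\xi+A_\xi,\qquad \varepsilon_\xi=ic(\xi)/|\xi| ,
\]
where $A_\xi$ is the part of \eqref{inta} belonging to $\fz^\perp$. The self-adjoint involution $\varepsilon_\xi$ anticommutes with $A_\xi$. Hence $A^2=4\pi^2|\xi|^2+A_\xi^2>0$, and the assertion on the kernel follows by induction.

If $\varphi\xi=\xi$, then $F$ commutes with $\varepsilon_\xi$ and $A_\xi$. On each eigenspace of $A_\xi^2$ with non-zero eigenvalue, the traces of $FA_\xi$ and $F\varepsilon_\xi$ vanish by anticommutation. For large $\operatorname{Re}s$, we get
\begin{equation}\label{split}
 \eta_F(s)=\bar\eta_F(s)+\sum_{0\ne\xi\in\fz^\varphi}|2\pi\xi|^{-s}I(\xi),
 \qquad I(\xi)=\tr(F\varepsilon_\xi|\ker A_\xi).
\end{equation}

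\emph{Step 2: The fixed point formula.}
The space $\cH_\xi$ consists of the sections of a bundle with fiber $\Sigma_\xi$ over the nilmanifold $\bar\Gamma_0\backslash\bar N$. Differentiation along $\fz^\perp$ is a connection on this bundle with scalar curvature form $-2\pi i\,d\xi$, where we regard $\xi$ as a left-invariant $1$-form. Thus $I(\xi)$ is the equivariant index of a Dirac type operator with grading $\varepsilon_\xi$.

The components of the fixed point set of $F$ on $\bar\Gamma_0\backslash\bar N$ correspond to the $\bar\Gamma_0$-conjugacy classes of those $\bar\gamma\in F/\Delta$ which have a fixed point in $\bar N$. The component belonging to $\bar\gamma$ is the compact manifold $Y_{\bar\gamma}=\bar\Gamma_{0,\bar\gamma}\backslash P_{\bar\gamma}$. The lifts $\gamma\in F$ of such $\bar\gamma$ are exactly the elements with $X_\gamma\in\fz^\varphi$. For $x\in P_\gamma$ we have $\gamma^{-1}x=x\exp(-X_\gamma)$. Hence $F$ acts on the fibers over $Y_{\bar\gamma}$ by $e^{-2\pi i\la\xi,X_\gamma\ra}\tau(\gamma)$.

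We apply the Lefschetz formula of Atiyah, Segal, and Singer \cite[\S3]{AS}. The tangent bundle of $Y_{\bar\gamma}$ and the eigenbundles of $\varphi$ in its normal bundle are trivialized by left-invariant fields. So their characteristic classes do not contribute.

If $\dim\bar\fl$ is odd, then the product of $\varepsilon_\xi$ with the Clifford volume element of $\bar\fl$ is odd and invertible, commutes with $F$, and anticommutes with $c(\bar\fl)$. The restricted symbol class is then trivial, and $I(\xi)=0$.

If $\dim\bar\fl=2p$, choose an oriented orthonormal basis $e_1,\dots,e_{2p}$ of $\bar\fl$. Over $Y_{\bar\gamma}$, our bundle is the product of the spinors of $\bar\fl$, graded by $\chi=i^pc(e_1)\cdots c(e_{2p})$, with a graded coefficient bundle. The supertrace on the latter is $2^{-p}\tr(\varepsilon_\xi\chi\,\cdot\,)$. Therefore
\begin{equation}\label{lefschetz}
 I(\xi)=\sum_{[\bar\gamma]}
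 \frac{e^{-2\pi i\la\xi,X_\gamma\ra}\tr(\varepsilon_\xi\chi\tau(\gamma)|\Sigma_\xi)}
 {2^p\det(1-\varphi|\fz^\perp\cap\fl^\perp)}
 \int_{Y_{\bar\gamma}}\frac{(d\xi)^p}{p!} .
\end{equation}

\emph{Step 3: Counting conjugacy classes.}
Let $\gamma\in F$ be arbitrary. The $\Delta$-conjugacy classes in $\gamma\Delta$ are parametrized by $\Delta_\varphi=\Delta/(1-\varphi)\Delta$, via $b\mapsto\gamma b$. The centralizer $\bar\Gamma_{0,\bar\gamma}$ permutes them, and its orbits correspond to the $\Gamma_0$-conjugacy classes over $[\bar\gamma]$. The stabilizer of the class of $\gamma'$ is the image of $\Gamma_{0,\gamma'}$. Let $k(\gamma')$ be the index of this image, which is the size of the orbit. Whenever the orbits are finite,
\begin{equation}\label{count}
 \sum_{[\gamma']\text{ over }[\bar\gamma]}v_0(\gamma')a(\gamma')
 =\sum_{b\in\Delta_\varphi}\frac{v_0(\gamma b)}{k(\gamma b)}\,a(\gamma b).
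\end{equation}
Let $c_\fl$ be the Clifford product of an orthonormal basis of $\fl$. Since $\tau(\gamma)$ permutes the eigenspaces $\Sigma^\psi$ of the characters $\psi$ of $\Delta$,
\begin{equation}\label{chars}
 \tr(c_\fl\tau(\gamma b))=\sum_\psi\psi(b)\tr(c_\fl\tau(\gamma)|\Sigma^\psi),
\end{equation}
where $\psi$ runs over the characters of $\Delta_\varphi$.

\emph{Step 4: The case $\fz^\varphi=0$.}
By \eqref{split}, $\eta_F=\bar\eta_F$. The projection identifies $\fl$, $P_\gamma$, and $X_\gamma$ with $\bar\fl$, $P_{\bar\gamma}$, and $X_{\bar\gamma}$. So $\gamma$ is of contact type if and only if $\bar\gamma$ is. The group $\Delta_\varphi$ is finite of order $\det(1-\varphi|\fz)$. Since $\Gamma_{0,\gamma}\cap\Delta$ is trivial, $\Gamma_{0,\gamma}\backslash P_\gamma$ is a $k(\gamma)$-fold cover of $\bar\Gamma_{0,\bar\gamma}\backslash P_{\bar\gamma}$. It is thus compact, and $v_0(\gamma)=k(\gamma)v_0(\bar\gamma)$. By \eqref{chars},
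\[
 \sum_{b\in\Delta_\varphi}\tr(c_\gamma\tau(\gamma b))
 =\det(1-\varphi|\fz)\tr(c_\gamma\tau(\gamma)|\Sigma_0).
\]
Hence \eqref{count} equals $v_0(\bar\gamma)a(\bar\gamma)$, and \eqref{etaf} follows by induction.

\emph{Step 5: The case $\fz^\varphi\ne0$.}
Let $e\in\fz^\varphi$ be a unit vector. Then $c(e)$ preserves $\Sigma_0$, commutes with $\tau(\gamma)$ for $\gamma\in F$, and anticommutes with each $c_{\bar\gamma}$. Thus all $a(\bar\gamma)$ vanish, and $\bar\eta_F(0)=0$ by induction.

If $\dim\fz^\varphi\ge2$, then $F$ has no elements of contact type, by \eqref{center}. Conjugation by $c(e')$, with $e'\in\fz^\varphi$ a unit vector perpendicular to $\xi$, shows that the traces in \eqref{lefschetz} vanish. So both sides of \eqref{etaf} are zero.

Now let $\fz^\varphi=\R e$. Both sides are again zero unless $\dim\bar\fl=2p$ and $(de)^p\ne0$ on $\bar\fl$. We assume this and orient $\bar\fl$ by $(de)^p$. Set
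\[
 c_\fl=c(e)c(e_1)\cdots c(e_{2p}),\qquad u(\bar\gamma)=\int_{Y_{\bar\gamma}}(de)^p .
\]
For the elements $\gamma$ in \eqref{lefschetz}, write $X_\gamma=y(\gamma)e$. By \eqref{center}, the elements of contact type in $F$ are exactly those among them with $y(\gamma)\ne0$. We have $y(\gamma b)=y(\gamma)+\la b,e\ra$ for $b\in\Delta$.

The subspaces $\R e$ and $\fz\cap e^\perp$ are rational with respect to $\Delta$. Hence there are $y_0,y_1>0$ with $\Delta\cap\R e=y_0\Z e$ and $\la\Delta,e\ra=y_1\Z$. The kernel of $\la\cdot,e\ra$ on $\Delta_\varphi$ is $(\Delta\cap e^\perp)/(1-\varphi)\Delta$. The lattice $\Delta\cap e^\perp$ has covolume $\vol(\fz/\Delta)/y_1$, and the projection of $\Delta$ to $e^\perp$ has covolume $\vol(\fz/\Delta)/y_0$. So this kernel is finite, of order
\[
 k_0=\det(1-\varphi|\fz\cap e^\perp)\,y_1/y_0 .
\]
Since $y$ is invariant under conjugation by $\Gamma_0$, the orbits in Step~3 are finite as well.

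Put $\xi=\nu e$. The contribution of $[\bar\gamma]$ to the series in \eqref{split} is
\[
 \frac{i^{p+1}u(\bar\gamma)}{2^pp!\det(1-\varphi|\fz^\perp\cap\fl^\perp)}
 \sum_{\nu\ne0}\frac{\sign(\nu)\,\nu^p}{|2\pi\nu|^{s}}\,
 e^{-2\pi i\nu y(\gamma)}\tr(c_\fl\tau(\gamma)|\Sigma_{\nu e}).
\]
The space $\Sigma_{\nu e}$ depends only on the class $\vartheta$ of $\nu$ modulo $y_1^{-1}\Z$, and it is non-zero for finitely many $\vartheta$. We apply Lemma~\ref{lerch} to each class. By \eqref{chars}, we have for $q\in\Z$
\[
 \sum_\vartheta e^{2\pi i\vartheta qy_1}\tr(c_\fl\tau(\gamma)|\Sigma_{\vartheta e})
 =\frac1{k_0}\sum_{b\in\Delta_\varphi,\ \la b,e\ra=qy_1}\tr(c_\fl\tau(\gamma b)).
\]
Therefore the contribution of $[\bar\gamma]$ is regular at $s=0$, with value
\begin{equation}\label{value}
 \frac{4y_0u(\bar\gamma)}{(4\pi)^{p+1}\det(1-\varphi|\fl^\perp)}
 \sum_{b\in\Delta_\varphi,\ y(\gamma b)\ne0}
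 \frac{\tr(c_\fl\tau(\gamma b))}{y(\gamma b)^{p+1}} ,
\end{equation}
where the sum is ordered by $|y(\gamma b)|$.

For $\gamma'=\gamma b$ with $y=y(\gamma')\ne0$, we may take $\lambda=e/y$. Hence $c_{\gamma'}=\sign(y)^{p+1}c_\fl$. Moreover, $\Gamma_{0,\gamma'}\backslash P_{\gamma'}$ is a bundle of circles of length $y_0$ over a $k(\gamma')$-fold cover of $Y_{\bar\gamma}$. It is thus compact, and
\[
 v_0(\gamma')=k(\gamma')\,y_0\,u(\bar\gamma)\,|y|^{-p-1}.
\]
So \eqref{value} is equal to \eqref{count}. Summing over the finitely many classes $[\bar\gamma]$ gives \eqref{etaf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoeta}]
Take $\Gamma_0=\Gamma\cap N$. Then $\eta(A)$ is the mean of the numbers $\eta_F(0)$. The $\Gamma$-conjugacy class of $\gamma$ splits into $[\Gamma:\Gamma_0\Gamma_\gamma]$ classes under $\Gamma_0$, where $\Gamma_\gamma$ is the centralizer. Each of them has $v_0=[\Gamma_0\Gamma_\gamma:\Gamma_0]\,v(\gamma)$. The product of the two indices is $[\Gamma:\Gamma_0]$.
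\end{proof}

\begin{rem}\label{rigid}
Isomorphisms between fundamental groups of infranilmanifolds are induced by affine maps \cite{LR}. Hence the abstract group $\Gamma$ determines the representation $\gamma\mapsto\gamma_*$, the classes of contact type, and the numbers $p$ and $v(\gamma)$. The order of summation depends on the metric, but this has no effect. By \eqref{value}, the series \eqref{etaf} converges absolutely if $p>0$, and if $p=0$, then all its vectors $X_\gamma$ lie on one line.
\end{rem}

\begin{exa}
Let $\Gamma\subset N$. Then $\eta(A)=0$ unless $\fn$ carries a contact form. If it does, then $\dim N=2p+1$, and the elements of contact type are the non-trivial powers of a generator $z$ of the center of $\Gamma$. Let $\Sigma(\vartheta)$ be the eigenspace of $\tau(z)$ for $e^{2\pi i\vartheta}$. The Fourier series of the periodic Bernoulli functions $\bar B_j$ give
\[
 \eta(A)=-\frac{2^{1-p}v(z)}{(p+1)!}\sum_{\vartheta\in\R/\Z}
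 \tr\big(i^{p+1}c_z|\Sigma(\vartheta)\big)\bar B_{p+1}(\vartheta).
\]
\end{exa}

\section{The geometry of cusps}\label{chapgeo}

\subsection{Generalities}
From now on, $M$ is a complete connected Riemannian manifold with bounded curvature, and $E$ and $V$ are as in the introduction. A \emph{cusp} is a closed subset $U$ together with a $C^2$ function $f$ near $U$ such that:
\begin{enumerate}
\item $|\grad f|=1$, and the Hessian of $f$ is bounded;
\item $f^{-1}(0)$ is compact and connected, and the gradient flow defines a $C^1$ diffeomorphism $[0,\infty)\times f^{-1}(0)\to U$;
\item for some $a>0$, the flow for time $s\ge0$ multiplies the lengths of vectors tangent to level sets by at most $Ce^{-as}$.
\end{enumerate}
We assume that $M$ is the union of a compact manifold with boundary and finitely many disjoint cusps attached along that boundary. These are the cuspidal ends of \cite{BBC2}. The assumption holds if $M$ has finite volume and pinched negative curvature \cite{Eb,HI}. We prove Theorems~\ref{theoind}--\ref{theosig} in this generality.

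Fix a graded Clifford module $E_0$ over $\R^n$ isomorphic to the fibers of $E$. Let $G$ be the compact group of pairs $(k,u)$, where $k\in\mathrm O(n)$ and $u$ is an even unitary map of $E_0$ with $uc(X)u^{-1}=c(kX)$. The \emph{frames}, that is, the isomorphisms $(\R^n,E_0)\to(T_xM,E_x)$, form a principal $G$-bundle. We call connections on it \emph{Clifford connections}; on $TM$ they may have torsion. The given connections of $TM$ and $E$ form a Clifford connection $\nabla$.

Clifford multiplication embeds $\Spin(n)$ in $G$. The Lie algebra of $G$ is the sum of the $G$-invariant ideals $\mathfrak{so}(n)$ and $\mathfrak u$, where $\mathfrak u$ commutes with Clifford multiplication. Let $\bn$ be a flat Clifford connection. Any metric connection on $TM$ then extends uniquely to a Clifford connection which differs from $\bn$ by a form with values in $\mathfrak{so}(n)$. We call this extension its \emph{lift}. The curvature of the lift has no $\mathfrak u$-component. In particular, the lift of a flat connection is flat.

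\subsection{The flat structure at infinity}

\begin{dfn}\label{framing}
A \emph{framing with bound $\kappa$} of an end $U$ consists of a smooth proper function $t:U\to[0,\infty)$ with connected level sets $Z_t$ and a smooth flat Clifford connection $\bn$. We require that $T=\grad t/|dt|$ is $\bn$-parallel and that
\[
 1/2\le|dt|\le2,\qquad |\nabla dt|,\ |\nabla-\bn|,\ |V|\le\kappa .
\]
For a section $w$ of $E$ over $Z_t$, let $w_0$ be its orthogonal projection to the $\bn$-parallel sections. We let $\varepsilon(t)$ be the least constant such that $\|w-w_0\|\le\varepsilon(t)\|\bn w\|$ in $L^2(Z_t)$ for all $w$.
\end{dfn}

We need the following Poincar\'e inequality; see \cite{BBC0} for related estimates.

\begin{lem}\label{poincare}
Let $\Gamma$ be a group with a finite generating set $S$, and let $\rho$ be a finite-dimensional unitary representation of $\Gamma$. Let $Z$ be a closed $m$-manifold with fundamental group $\Gamma$, sectional curvature $|K|\le\kappa$, and diameter at most $d\le1$. Suppose that the elements of $S$ are represented by loops of length at most $d$ at one point. Then the sections of the flat bundle with holonomy $\rho$ satisfy
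\[
 \|w-w_0\|\le Cd\,\|\nabla w\|,\qquad C=C(m,\kappa,S,\rho).
\]
\end{lem}

\begin{proof}
Let $B_r$ be the ball of radius $r$ about a lift of the base point in the universal cover. The translates of the Dirichlet domain which meet $B_r$ cover $B_r$ and lie in $B_{r+2d}$. By the Bishop-Gromov inequality, the means of a non-negative function over $Z$ and of its lift over $B_{3d}$ or $B_{4d}$ are therefore comparable.

Regard $w$ as a vector valued function with $w(\gamma x)=\rho(\gamma)w(x)$, and let $\mu^2$ be the mean of $|\nabla w|^2$ over $Z$. By Buser's Poincar\'e inequality \cite{Bu}, there is a vector $u$ such that the mean of $|w-u|^2$ over $B_{4d}$ is at most $Cd^2\mu^2$. For $\gamma\in S$ we have $\gamma B_{3d}\subset B_{4d}$, and hence $|\rho(\gamma)u-u|\le Cd\mu$. By linear algebra, there is a $\rho$-invariant vector $u_0$ with $|u-u_0|\le Cd\mu$. The mean of $|w-u_0|^2$ over $Z$ is then at most $Cd^2\mu^2$.
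\end{proof}

For each cusp $U$, fix a finite generating set $S$ of $\Gamma=\pi_1(U)$. The connection in the first part of the next proof is due to Bowditch \cite{Bo} and to Ballmann and Br\"uning \cite{BB2}.

\begin{prop}\label{cuspframe}
After removal of a relatively compact piece, each cusp has a framing such that $t-f$ is bounded. The $Z_t$ have uniformly bounded curvature. There is a function $d(t)\to0$ such that $\diam Z_t\le d(t)$, the elements of $S$ are represented by loops of length at most $d(t)$ at a point of $Z_t$, and $\varepsilon(t)\le Cd(t)$.
\end{prop}

\begin{proof}
Let $T_f=\grad f$ and $Z=f^{-1}(0)$. Parallel transport along the gradient lines identifies the bundle of frames over $U$, in a $C^1$ way, with the pull back of its restriction to $Z$. The restrictions of $\nabla$ to the level sets then become continuous connections $\nabla^s$ over $Z$. They satisfy $\partial_s\nabla^s_X=R(T_f,X_s)$, where $R$ is the curvature of $\nabla$ and $X_s$ is the image of $X$ under the flow. By (3), the $\nabla^s$ converge uniformly to a continuous connection $\nabla^\infty$, and
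\[
 |\nabla^s_X-\nabla^\infty_X|\le C|X_s| .
\]
The flow carries a contractible loop to loops which bound discs of area tending to $0$. Hence $\nabla^\infty$ has trivial holonomy along contractible loops. Since $|\nabla_{X_s}T_f|\le C|X_s|\to0$, the field $T_f$ is parallel for $\nabla^\infty$. We obtain a $C^1$ field of frames on the universal cover of $U$ with first vector $T_f$ and bounded covariant derivative. It is equivariant with respect to a homomorphism $\rho:\Gamma\to G$.

Choose a smooth function $t$ close to $f$ in the strong $C^2$ topology. Then $T$ is $C^1$-close to $T_f$. Apply to our frames the rotation from $T_f$ to $T$ in the plane of these vectors, lifted to an element of $\Spin(n)$ near $1$. The $\rho$-equivariant fields of frames with first vector $T$ are the sections of a smooth fiber bundle over $U$. So we can approximate our field in the strong $C^1$ topology by a smooth one. Declaring it parallel defines $\bn$. After shifting $t$ by a constant and restricting to $\{t\ge0\}$, we have a framing.

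The curvature of $Z_t$ is bounded, by the Gauss equation. Each $Z_t$ is a graph over $Z$ whose tangent spaces are close to $\ker df$. By (3), lifting a curve from $Z$ to $Z_t$ multiplies its length by at most $Ce^{-at}$. This gives $d(t)$, and Lemma~\ref{poincare} gives the bound for $\varepsilon(t)$.
\end{proof}

We call $\rho$ the \emph{holonomy at infinity}. It takes values in the stabilizer of the first basis vector of $\R^n=\R\oplus\R^m$.

\subsection{Models}
We use the theorem on almost flat manifolds in the following form, due to Ruh \cite{Ru} and to Cheeger, Fukaya, and Gromov. It is the case of collapse to a point in \cite{CFG}: one smooths the metric by Theorem 1.12 there, takes the affine structure of Section 3, and averages the metric as in Proposition 4.9.

\begin{thm}\label{almostflat}
For any $m$ and $\kappa$ there are $d_0,C>0$ with the following property. A closed connected Riemannian $m$-manifold $(Z,g)$ with $|K|\le\kappa$ and $\diam Z\le d_0$ is an infranilmanifold $\Gamma\backslash N$ and carries a metric $g^0$, induced by a left-invariant metric, such that
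\[
 C^{-1}g\le g^0\le Cg,\qquad |\nabla^g-\nabla^{g^0}|\le C,\qquad |K(g^0)|\le C .
\]
\end{thm}

The scalar curvature of $g^0$ is $-\frac14\sum|[X_i,X_j]|^2$. Hence the structure constants of $\fn$ in orthonormal bases are bounded. So is the difference between $\nabla^{g^0}$ and the flat \emph{affine connection}, for which left-invariant fields are parallel.

Apply the theorem to $Z=Z_t$ for large $t$. Write $g^0(X,Y)=g(bX,bY)$ with $b$ symmetric and positive. Then $b$, $b^{-1}$, and $\bn b$ are bounded independently of $t$. We use the isometry $b$ to transfer Clifford multiplication and $\bn$ from $\R T\oplus(TZ,g)$ to $\R T\oplus(TZ,g^0)$. This changes neither $\rho$ nor the connection $\bn$ on $E$. Let $\nabla^0$ be the lift of the affine connection, with $T$ parallel. It is a flat Clifford connection over $Z$, and $|\nabla^0-\bn|\le C$.

\begin{dfn}\label{model}
Let $\Sigma$ be the space of $\nabla^0$-parallel sections of $E^+$ over the universal cover $N$ of $Z_t$. With the Clifford action $X\mapsto c(X)c(T)$ and the action of the covering group, it is a $\Gamma$-Clifford module. We call $(\Gamma\backslash N,g^0,\Sigma)$ a \emph{model} of $U$ at depth $t$.
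\end{dfn}

\begin{lem}\label{holonomy}
For large $t$, the holonomy $\rho^0:\Gamma\to G$ of $\nabla^0$ is conjugate to $\rho$ by an element of $\Spin(m)$. In particular, $h(U)$ is the dimension of the space of $\rho$-invariant vectors in $E_0^+$. On the models of large depth, $\delta(U)$ takes only finitely many values.
\end{lem}

\begin{proof}
Compute both holonomies in the same frame at the base point. The connections differ by a bounded form with values in $\mathfrak{so}(m)$. Hence $\rho^0(\gamma)=s_\gamma\rho(\gamma)$ with $s_\gamma\in\Spin(m)$, and $|s_\gamma-1|\le Cd(t)$ for $\gamma\in S$.

Let $k^0$ and $k$ be the components of $\rho^0$ and $\rho$ in $\mathrm O(m)$. The representation $k^0$ is $\gamma\mapsto\gamma_*$. By Remark~\ref{rigid}, it lies in one $\mathrm O(m)$-conjugacy class for all $t$. This class is compact and $k^0\to k$, so it contains $k$. Since the orbit map is open, $k^0=uku^{-1}$ with $u\to1$. Conjugate $\rho^0$ with the inverse of the lift of $u$ near $1\in\Spin(m)$. The new $s_\gamma$, $\gamma\in S$, are still close to $1$, and now they cover the identity of $\R^m$. Hence they are equal to $1$.

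It follows that $\rho$ determines $\tr(c_\gamma\tau(\gamma))$ up to sign. By Remark~\ref{rigid}, all terms in \eqref{inteta} are known once we know how the orientations of the fixed spaces of $\gamma_*$ and $k(\gamma)$ correspond. There are only finitely many linear parts $\gamma_*$, so there are only finitely many possibilities.
\end{proof}

\subsection{Replacing cusps by cylinders}

\begin{prop}\label{cylinder}
For large $r$, the metric, the Dirac bundle, and the potential on a cusp can be changed on $\{t\ge r\}$ so that the following holds, with constants independent of $r$.
\begin{enumerate}
\item The new end has a framing with function $t$ and with a uniform bound $\kappa$. Its Poincar\'e constant is at most $C\sup_{s\ge r}\varepsilon(s)$ for $t\ge r$.
\item For $t\ge r+4$, the end is the cylinder over a given model at depth $r+2$, and there
\[
 D^+=c(T)(\partial_t+A+Q).
\]
Here $A$ is the operator \eqref{inta} of the model, and $Q$ is a Hermitian endomorphism of $\Sigma$ which commutes with $\tau$ and satisfies $|Q|\le C$.
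\item The integral of the new index density over $\{t\ge r\}$ tends to $0$ as $r\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The flow of $\grad t/|dt|^2$ identifies $U$ with $[0,\infty)\times Z$. A parallel frame on the universal cover gives an equivariant orthonormal coframe $(u\,dt,\theta_t)$. Here $u=1/|dt|$, and $\theta_t$ is an $\R^m$-valued $1$-form on the universal cover of $Z$. The frame also identifies $E$ with the flat bundle associated to $\rho$.

Conversely, any equivariant coframe of this shape defines a metric, a Clifford multiplication on this bundle, and a flat Clifford connection $\bn$ for which $T$ is parallel. Suppose that $1/2\le u\le2$. By the Koszul formula, bounds on $du$, $\partial_t\theta_t$, and $d_Z\theta_t$ are then equivalent to bounds on $\nabla dt$ and on the difference between $\bn$ and the Levi-Civita connection.

We make three changes. In each, $\chi(t)$ is a translate of a fixed function which increases from $0$ to $1$ in the interior of the interval concerned.
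\begin{itemize}
\item On $[r,r+1]$, multiply $V$ and the $\mathfrak u$-component of $\nabla-\bn$ by $1-\chi$. From there on, $V=0$ and $\nabla$ is the lift of the Levi-Civita connection.
\item On $[r+1,r+3]$, choose $\phi(t)$ with $0\le\phi'\le1$, equal to $t$ near $r+1$ and to $r+2$ near $r+3$. Replace $\theta_t$ by $\theta_{\phi(t)}$ and $u$ by $(1-\chi)u(\phi(t),\cdot)+\chi$.
\item On $[r+3,r+4]$, take $u=1$ and $\theta_t=\theta_{r+2}\circ(1-\chi+\chi b)$. Extend constantly to $t\ge r+4$.
\end{itemize}
The bounds on $u$, $du$, $\partial_t\theta_t$, and $d_Z\theta_t$ persist. Each new cross section carries the same flat bundle as before, and its metric is uniformly equivalent to that of some $Z_s$ with $s\ge r$. This proves (1).

On the cylinder, $\nabla-\nabla^0$ has constant coefficients in a $\nabla^0$-parallel frame, and these are bounded by the structure constants. This gives $Q$. It is Hermitian since $A$ and $A+Q$ are symmetric, and (2) follows.

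For even $n$, the index density is the Chern-Weil form of $\nabla$ for an invariant polynomial of degree $n/2$. (If necessary, pass to the orientation cover.) It vanishes on the cylinder. Since $\bn$ is flat, it is the differential of the transgression form from $\bn$ to $\nabla$, which is a polynomial in $\nabla-\bn$ and the curvature of $\nabla$. This form is uniformly bounded at $t=r$ and at $t=r+4$. The volumes of these two cross sections tend to $0$, so (3) follows from Stokes' theorem.
\end{proof}

\section{Weighted estimates and index formulas}\label{chapind}

\subsection{An estimate of Carleman type}
We have $e^{\Lambda t}De^{-\Lambda t}=D-\Lambda c(dt)$. The following estimate for this operator requires no bound on the curvature.

\begin{prop}\label{carleman}
There are $\Lambda_0,\varepsilon_0>0$, depending only on $n$ and $\kappa$, with the following property. On an end with a framing with bound $\kappa$,
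\[
 \|Dw-\Lambda c(dt)w\|\ge\frac{|\Lambda|}3\,\|w\|
\]
whenever $|\Lambda|\ge\Lambda_0$ and $w$ is smooth with compact support in the interior of the region where $|\Lambda|\varepsilon(t)\le\varepsilon_0$.
\end{prop}

\begin{proof}
Let $e_0=T,e_1,\dots,e_m$ be a local $\bn$-parallel orthonormal frame. The brackets and divergences of the $e_i$ are bounded. The operator $\bar D=\sum c(e_i)\bn_{e_i}$ differs from $D$ by a bounded endomorphism, and
\[
 \bar D^2=-\sum\bn_{e_i}\bn_{e_i}+\sum_{i<j}c(e_i)c(e_j)\bn_{[e_i,e_j]} .
\]
Integration by parts gives
\begin{equation}\label{garding}
 \|\bar Dw\|^2\ge\tfrac12\|\bn w\|^2-C\|w\|^2 .
\end{equation}
Write $\bar D=c(T)(\bn_T+\bar A)$, where $\bar A=\sum_{i\ge1}c(e_i)c(T)\bn_{e_i}$. By the coarea formula,
\[
 \operatorname{Re}(\bar Dw,c(dt)w)
 =\frac12\int\la\grad t,\grad|w|^2\ra
 +\int\operatorname{Re}(\bar Aw,w)_{Z_t}\,dt .
\]
The first term is at most $C\|w\|^2$ in absolute value, since $\nabla dt$ is bounded.

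On $Z_t$, the operator $\bar A$ annihilates $w_0$ and differs from its adjoint by a bounded endomorphism. Hence
\begin{align*}
 |(\bar Aw,w)_{Z_t}|
 &\le|(\bar Aw,w-w_0)_{Z_t}|+|(w,\bar A^*w_0)_{Z_t}|\\
 &\le C\varepsilon(t)\|\bn w\|^2_{Z_t}+C\|w\|^2_{Z_t}.
\end{align*}
Together with \eqref{garding} and $|dt|\ge1/2$, this yields
\[
 \|\bar Dw-\Lambda c(dt)w\|^2
 \ge\big(\tfrac12-C\varepsilon_0\big)\|\bn w\|^2
 +\big(\tfrac14\Lambda^2-C|\Lambda|-C\big)\|w\|^2 .
\]
Now choose $\varepsilon_0$ small and $\Lambda_0$ large.
\end{proof}

We choose $\kappa$ so that it serves for the cusps of $M$ and for all ends from Proposition~\ref{cylinder}. We also require that $\Lambda_0\ge36$ and that $\Lambda_0$ exceeds the bound for $|Q|$ in that proposition.

For each cusp choose $\Lambda_U$ with $|\Lambda_U|\ge\Lambda_0$. Let $\beta$ be a smooth function on $M$, depending linearly on these numbers, with $\beta=\Lambda_Ut$ on $U$. Set
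\[
 B=e^\beta D^+e^{-\beta}=D^+-c(d\beta),\qquad
 B^*=e^{-\beta}D^-e^{\beta}=D^-+c(d\beta).
\]
Since $M$ is complete and $d\beta$ is bounded, the odd operator $\mathcal B$ with parts $B$ and $B^*$ is essentially self-adjoint on $C^\infty_c(M,E)$. We use the same letters for the closures.

\begin{prop}\label{weighted}
The operator $B$ is Fredholm. If $J=\{U:\Lambda_U<0\}$, then $\ker B=e^\beta\cM_J^+$ and $\ker B^*=e^{-\beta}\cM^-_{J'}$.
\end{prop}

\begin{proof}
Since $\varepsilon(t)\to0$, Proposition~\ref{carleman} gives a positive lower bound for $\mathcal B$ on sections supported outside some compact set. Hence $\mathcal B$ is Fredholm \cite{An}. By continuity, $\ind B$ depends only on the signs of the $\Lambda_U$.

Now $e^{-\beta}\ker B$ is the space of solutions of $D^+w=0$ with $e^\beta w\in L^2$, and $e^\beta\ker B^*$ is the space of solutions of $D^-w=0$ with $e^{-\beta}w\in L^2$. Increase one $\Lambda_U$ within its half-line. The first space can only shrink, and the second can only grow. As the index is constant, neither changes. So both spaces depend only on $J$, which proves the claim.
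\end{proof}

\subsection{The weighted index}
From now on we take $|\Lambda_U|=\Lambda_0$. Let $M'$ be obtained from $M$ by applying Proposition~\ref{cylinder} to each cusp, where $r=r_U$ may depend on the cusp. Define $B'$ and $\mathcal B'$ on $M'$ with the same function $\beta$. The next lemma is a quantitative form of the cutting and pasting in \cite{GL}.

\begin{lem}\label{excision}
If all $r_U$ are large, then $B'$ is Fredholm and $\ind B'=\ind B$.
\end{lem}

\begin{proof}
Let $\mu=\Lambda_0/3\ge12$. Consider $P=\mathcal B\oplus(-\mathcal B')$ on the disjoint union of $M$ and $M'$, with the grading reversed over $M'$. By Propositions~\ref{cylinder} and~\ref{carleman}, there is $t_0$ such that, for all large $r_U\ge t_0+3$, we have $\|Pw\|\ge\mu\|w\|$ for $w$ with compact support in $\{t>t_0\}$. Hence $P$ is Fredholm, and $\ind P^+=\ind B-\ind B'$.

Let $\chi$ be equal to $1$ outside $\{t>t_0+1\}$ and to $0$ on $\{t\ge t_0+2\}$. Let $\psi$ be supported in $\{t>t_0\}$ and equal to $1$ on $\{t\ge t_0+1\}$. We can arrange that $|d\chi|,|d\psi|\le4$. Over the support of $\chi$, the two manifolds agree. There, let $\iota$ be the involution which exchanges them. It is odd and self-adjoint, and it anticommutes with $P$. For $w$ with compact support we get
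\[
 \|(P+\mu\chi\iota)w\|^2\ge\|Pw\|^2+\mu^2\|\chi w\|^2-4\mu\|w\|^2 .
\]
We also have $\mu^2\|\psi w\|^2\le\|P(\psi w)\|^2\le2\|Pw\|^2+32\|w\|^2$. Since $\chi^2+\psi^2\ge1$,
\[
 \|(P+\mu\chi\iota)w\|^2\ge\big(\tfrac12\mu^2-4\mu-16\big)\|w\|^2\ge8\|w\|^2 .
\]
So the odd self-adjoint operator $P+\mu\chi\iota$ is invertible. Since $\chi\iota$ is compact relative to $P$, we conclude that $\ind P^+=0$.
\end{proof}

\begin{lem}\label{variation}
Let $\Gamma\backslash N$ be the cross section $Z_t$ of a cusp, with the metric $g^0$. Let $\Sigma$ be a $\Gamma$-Clifford module such that the equivalence class of $\tau$ is independent of $t$. Let $Q$ be a Hermitian endomorphism of $\Sigma$ which commutes with $\tau$ and is bounded independently of $t$. Then $A+Q$ preserves $\Sigma^\Gamma$ and its orthogonal complement. As $t\to\infty$, its spectrum on the complement leaves every bounded set, and
\[
 \eta(A+Q)=\eta(A)+\sign(Q|\Sigma^\Gamma)+o(1).
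\]
\end{lem}

\begin{proof}
The self-adjoint operators $A_u=A+uQ$, $0\le u\le1$, preserve $\Sigma^\Gamma$ and hence its complement. As in \eqref{garding}, $\|A_uw\|^2\ge\frac12\|\nabla^0w\|^2-C\|w\|^2$. By Lemma~\ref{poincare}, the spectra of the $A_u$ on the complement leave every bounded set, uniformly in $u$.

For large $t$, the $\eta$-invariant of $A_u$ on the complement is therefore smooth in $u$. By the variation formula for $\eta$-invariants \cite{APS3,Gi}, its derivative is $-2/\sqrt\pi$ times the coefficient of $x^{-1/2}$ in the expansion of $\operatorname{Tr}(Qe^{-xA_u^2})$ as $x\to0$. This coefficient is the integral of a local density. Since $A_u$ is left-invariant, the density is a constant, given by a universal polynomial in $u$, $Q$, the $c(X_i)$, and the structure constants. These are bounded, so the derivative is $O(\vol Z_t)=o(1)$. On $\Sigma^\Gamma$, we have $A_0=0$ and $A_1=Q$.
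\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoind}]
By Proposition~\ref{weighted} and Lemma~\ref{excision}, the left hand side of the formula is $\ind B'$.

On a cylinder of $M'$, the solutions of $D^+w=0$ are superpositions of sections $e^{-\mu t}w_\mu$ with $(A+Q)w_\mu=\mu w_\mu$. By Lemma~\ref{variation}, if $r_U$ is large, then the eigenvalues of $A+Q$ in $[-\Lambda_0,\Lambda_0]$ are exactly the $h(U)$ eigenvalues of $Q|\Sigma^\Gamma$. They lie in the interior of this interval. The condition $e^\beta w\in L^2$ selects the eigenvalues $\mu>\Lambda_U$. Hence, as in \cite[\S3]{APS1}, $\ind B'$ is the index of $D^+$ on the compact part of $M'$ with boundary values in the spectral subspaces for $\mu>\Lambda_U$.

For the subspaces with $\mu>0$, the theorem of Atiyah, Patodi, and Singer \cite[Theorem 3.10]{APS1} gives the index
\[
 \int_{M'}\omega'+\frac12\sum_U\big(\eta(A+Q)-\dim\ker(A+Q)\big).
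\]
The sign of $\eta$ reflects that $T$ is the outward normal. The potential has compact support and does not affect the index.

Let $n_+$, $n_0$, and $n_-$ count the positive, zero, and negative eigenvalues of $Q|\Sigma^\Gamma$. Moving the spectral cut from $0$ to $\Lambda_0$ lowers the index by $n_+$. Moving it to $-\Lambda_0$ raises the index by $n_0+n_-$. By Lemma~\ref{variation}, the term of $U$ in the last display is $\frac12(\eta(A)+n_+-n_--n_0)+o(1)$. Using Proposition~\ref{cylinder}(3), we arrive at
\[
 \ind B=\int_M\omega+\frac12\sum_U\big(\eta(A)-\sign(\Lambda_U)h(U)\big)+o(1)
\]
as all $r_U\to\infty$.

By Theorem~\ref{theoeta}, $\eta(A)/2$ is the number $\delta(U)$ of the chosen model. By Lemma~\ref{holonomy}, it takes finitely many values. The models can be chosen independently for the different cusps, and $\ind B$ does not depend on them. Hence each $\delta(U)$ is the same for all sufficiently deep models, and the error term vanishes.
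\end{proof}

\subsection{Constant terms and the extended index}\label{secext}
Let $\cS^\pm=\cM^\pm_\emptyset$, and let $\cM^\pm$ be the space of solutions with moderate growth along all cusps. Let $\cG^\pm=\bigoplus_U\cG^\pm(U)$. The image $I^\pm$ of $\cM^\pm$ in $\cG^\pm$ is isomorphic to $\cM^\pm/\cS^\pm$.

For germs $w^\pm$ of solutions, choose a function $\chi$ which is supported where they are defined and is equal to $1$ near infinity. Set
\[
 \Omega(w^+,w^-)=(w^+,c(d\chi)w^-)=(w^+,D(\chi w^-)).
\]
Since $D$ is symmetric, this does not depend on $\chi$. Translating $\chi$ to infinity shows that it vanishes if one germ is rapidly decreasing and the other has moderate growth. It also vanishes if both are square integrable. In particular, $\Omega$ is a pairing of $\cG^+$ with $\cG^-$, the direct sum of pairings for the individual cusps.

\begin{prop}\label{germs}
The pairing $\Omega$ is non-degenerate, $I^+$ and $I^-$ are the annihilators of each other, and $\dim\cG^\pm(U)=h(U)$.
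\end{prop}

\begin{proof}
Let $g\in C^\infty_c(M,E^\pm)$. By Proposition~\ref{weighted}, the equation $Du=g$ has a solution of moderate growth if $g\perp\cS^\pm$. If $g\perp\cM^\pm$, it has a solution with $e^{\Lambda\varrho}u\in L^2$ for each $\Lambda\ge\Lambda_0$. Any two of the latter solutions differ by an element of $\cS^\mp$, so they are rapidly decreasing.

Let $w^-$ represent a class in $\cG^-$, and set $g=D(\chi w^-)$. If $w^-\in\cM^-$, then $g=-D((1-\chi)w^-)$ is perpendicular to $\cM^+$. Conversely, if $w^-$ annihilates $I^+$, then $g\perp\cM^+$. So $g=Du$ with $u$ rapidly decreasing, and $\chi w^--u\in\cM^-$ has the same class as $w^-$. Thus $I^-$ is the annihilator of $I^+$, and by symmetry $I^+$ is the annihilator of $I^-$. It follows that $\cG^\pm$ has finite dimension.

A class which annihilates all of $\cG^-$ therefore comes from some $w^+\in\cM^+$. If $w^+\notin\cS^+$, choose $g\in C^\infty_c$ with $g\perp\cS^+$ and $(w^+,g)\ne0$. Solve $Du=g$ with $u$ of moderate growth. Then $\Omega(w^+,u)=(w^+,g)\ne0$, a contradiction. By symmetry, $\Omega$ is non-degenerate.

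Finally, let $J=\{U\}$. Then $\cM_J^+/\cS^+\cong I^+\cap\cG^+(U)$, and $\cM^-/\cM_{J'}^-$ is isomorphic to the projection of $I^-$ to $\cG^-(U)$. The first space is the annihilator of the second in $\cG^+(U)$. So their dimensions add up to $\dim\cG^\pm(U)$. By Theorem~\ref{theoind} for $J$ and for $\emptyset$, they add up to $h(U)$.
\end{proof}

Proposition~\ref{carleman} with $\Lambda=-\Lambda_0$ shows that there is a compact set $M_0$ with
\begin{equation}\label{nonpar}
 \|e^{-\Lambda_0\varrho}w\|\le C\big(\|Dw\|+\|w\|_{L^2(M_0)}\big)
 \quad\text{for all $w\in C^\infty_c(M,E)$.}
\end{equation}
This recovers the result of \cite{BBC2} that $D$ is non-parabolic at infinity in the sense of Carron \cite{Ca}. Let $W$ be the completion of $C^\infty_c(M,E)$ with respect to the norm on the right of \eqref{nonpar}. It consists of sections of moderate growth, and it does not change if $M_0$ is enlarged. The elements of $W\cap\ker D$ are the \emph{extended solutions}, and
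\begin{align*}
 \ind D^\pm_{\ext}&=\dim(W\cap\ker D^\pm)-\dim(L^2\cap\ker D^\mp),\\
 \ind_{L^2}D^+&=\dim(L^2\cap\ker D^+)-\dim(L^2\cap\ker D^-).
\end{align*}
Let $\cL^\pm\subset\cG^\pm$ be the subspace of square integrable germs. The next lemma is a version at infinity of the duality between the two Calder\'on spaces in \cite{BBC1}.

\begin{lem}\label{extended}
A solution $w\in\cM^\pm$ belongs to $W$ if and only if its class annihilates $\cL^\mp$.
\end{lem}

\begin{proof}
Suppose that $w_j\to w$ in $W$ with $w_j\in C^\infty_c$, and let $w'$ be a square integrable germ of a solution. Then
\[
 (w,D(\chi w'))=\lim(w_j,D(\chi w'))=\lim(Dw_j,\chi w')=0 .
\]

For the converse, enlarge $M_0$ so that restriction to $M_0$ is injective on the finite-dimensional space $\cM^\pm$. Let $O=\{t>r\}$ be disjoint from $M_0$, and let $\chi$ be supported in $O$. By assumption, $D(\chi w)$ is perpendicular to the $L^2$-solutions on $O$. These form the orthogonal complement of $DC^\infty_c(O)$ in $L^2(O)$. Hence there are $u_j\in C^\infty_c(O,E^\pm)$ with $Du_j\to D(\chi w)$.

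The sections $w_j=(1-\chi)w+u_j$ agree with $w$ on $M_0$, and $Dw_j\to0$. So they converge in $W$ to an element of $\cM^\pm$ which agrees with $w$ on $M_0$. This element is $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoext}]
The first assertions follow from Proposition~\ref{germs}, since $\cL^+$ and $\cL^-$ annihilate each other. By Lemma~\ref{extended}, $(W\cap\ker D^+)/\cS^+$ is the annihilator of $I^-+\cL^-$. Its dimension is
\[
 \dim I^+-\dim\cL^-+\dim(I^-\cap\cL^-).
\]
On the other hand, $(L^2\cap\ker D^-)/\cS^-\cong I^-\cap\cL^-$. The same holds with the signs exchanged. Therefore
\[
 \ind D^\pm_{\ext}=\dim\cM^\pm-\dim\cS^\mp-\sum_U\ell^\mp(U).
\]
Theorem~\ref{theoind} now gives the formula for $\ind D^+_{\ext}$, and likewise one for $\ind D^-_{\ext}$. Since $\ind D^\pm_{\ext}=\pm\ind_{L^2}D^+ +h^\pm_\infty$, half their difference is the formula for the $L^2$-index.

If $D$ is Fredholm, then \eqref{nonpar} holds without the weight for some $M_0$. So $W\subset L^2$ and $h^\pm_\infty=0$. Finally, \eqref{intineq} follows from Theorem~\ref{theoind} and the inclusions $\cS^\pm\subset L^2\cap\ker D^\pm\subset\cM^\pm$.
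\end{proof}

\begin{rem}
The operator $\mathcal B$ is itself a Dirac-Schr\"odinger operator on $E$. Taking all $\Lambda_U$ of one sign, we see that for any $M$ and $E$ both bounds in \eqref{intineq} are attained for suitable potentials.
\end{rem}

\section{Geometric operators}\label{chapsig}

\subsection{Some examples}

\begin{exa}\label{exaspin}
Let $M$ be a spin manifold of even dimension. Let $E$ be the spinor bundle, graded by $i^{n/2}c(e_1)\cdots c(e_n)$ and twisted by a Hermitian bundle of bounded curvature with holonomy $\rho'$ at infinity. By Lemma~\ref{holonomy}, $\tau(\gamma)=\hat\gamma\otimes\rho'(\gamma)$, where $\hat\gamma\in\Spin(\fn)$ is the lift of $\gamma_*$ given by the spin structure. For $\gamma$ of contact type, define $\theta_j$ and $o(\gamma)$ as in the introduction. With oriented orthonormal bases $(f_j,f_j')$ of the planes, write
\[
 \hat\gamma=\epsilon(\gamma)\prod_j\Big(\cos\frac{\theta_j}2+\sin\frac{\theta_j}2\,f_jf_j'\Big),
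 \qquad\epsilon(\gamma)=\pm1 .
\]
The positive spinors have dimension $2^{n/2-1}$, and the volume element of $\fn$ acts on them by $-i^{-n/2}$. So the trace of $c_\gamma\hat\gamma$ on them is
\[
 -i^{-n/2}\,2^{n/2-1}\,o(\gamma)\epsilon(\gamma)\prod_j\sin(\theta_j/2).
\]
There are $n/2-p-1$ planes, and $\det(1-\gamma_*|\fl^\perp)=\prod4\sin^2(\theta_j/2)$. Hence
\begin{equation}\label{spin}
 \delta(U)=-i^{-n/2}\sum_{[\gamma]}
 \frac{o(\gamma)\epsilon(\gamma)v(\gamma)\tr\rho'(\gamma)}
 {(2\pi)^{p+1}\prod_j2\sin(\theta_j/2)} .
\end{equation}
\end{exa}

\begin{exa}\label{exatorus}
Consider $[0,\infty)\times T^3$ with the metric $dt^2+\sum e^{-2a_it}dx_i^2$, where $a_i>0$. It has pinched negative curvature. Let $D=d+d^*$, with forms graded by parity. The holonomy at infinity is trivial, so $h(U)=8$, and $\delta(U)=0$.

The forms $dx_I$ and $*dx_I$, $I\subset\{1,2,3\}$, are closed and coclosed. By Theorem~\ref{theoext}, they form a basis of $\cG^+(U)\oplus\cG^-(U)$. They are pointwise orthogonal, and they are square integrable exactly when $2\sum_{i\in I}a_i<a_1+a_2+a_3$. Hence $(\ell^+,\ell^-)=(2,6)$ for $a=(1,1,1)$, and $(\ell^+,\ell^-)=(4,4)$ for $a=(3,1,1)$. So the integers $\ell^\pm(U)$ are not determined by the topology and the holonomy of the cusp. Compare \cite{Ye} for the corresponding phenomenon in $L^2$-cohomology.
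\end{exa}

\subsection{The signature}

\begin{proof}[Proof of Theorem~\ref{theosig}]
Let $M'$ carry the metric from Proposition~\ref{cylinder}. The transgression argument in its proof shows that $\int_{M'}L\to\int_ML$.

On a cylinder, the signature operator of $M'$ has the form $c(T)(\partial_t+A+Q)$. Here $\Sigma$ is the positive part of the complexified exterior algebra of $\R\oplus\fn$, with the natural action of $\Gamma$, and $Q$ is bounded by the structure constants. The signature theorem \cite[Theorem 4.14]{APS1} and Lemma~\ref{variation} give
\[
 \sign(M)=\int_ML+\frac12\sum_U\big(\eta(A)+\sign(Q|\Sigma^\Gamma)\big)+o(1).
\]

By \cite[\S4]{APS1}, $A+Q$ is the sum of two copies of an operator whose spectral asymmetry is carried by $\pm*d$ on $(2k-1)$-forms. This reduction uses only $d$, $*$, and the degree, so it also applies to the left-invariant forms. The form $d(e^{-\mu t}\alpha)$, with $\alpha$ of degree $2k-1$, is self-dual exactly when $*d\alpha=-\mu\alpha$. So the relevant operator is $-*d$, and $\frac12\sign(Q|\Sigma^\Gamma)=-s(U)$.

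The exterior algebra is the spinor module twisted by itself. For each $\gamma$ we can therefore compute as in Example~\ref{exaspin}, with either lift $\hat\gamma$ and with
\[
 \tr\rho'(\gamma)=\epsilon(\gamma)\,2^{2k}\prod_j\cos(\theta_j/2).
\]
Since there are $2k-p-1$ planes, \eqref{spin} shows that $\eta(A)/2$ is the series in Theorem~\ref{theosig}. By Remark~\ref{rigid}, this series and $s(U)$ depend only on $\Gamma$ and the orientation. Hence the error term vanishes.
\end{proof}

For example, let $\Gamma\subset N$, where $\fn$ carries a contact form $\lambda$, normalized to be $1$ on a generator of the center of $\Gamma$. Then the contribution of the cusp is
\[
 \frac{2^{2k}B_{2k}}{(2k)!}\int_{\Gamma\backslash N}\lambda\wedge(d\lambda)^{2k-1}-s(U),
\]
where $B_{2k}$ is the Bernoulli number. For complex hyperbolic cusps, the first term is the multiple of $2^{2k}\zeta(1-2k)$ found in \cite{BBC2}.

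\appendix
\section{A summation formula}

In the proof of Theorem~\ref{equiv}, we use a special case of Lerch's functional equation. We include a short proof.

\begin{lem}\label{lerch}
Let $p\ge0$ be an integer, $\vartheta,y\in\R$, and $y_1>0$. Then
\[
 Z(s)=\sum_{0\ne\nu\in\vartheta+y_1^{-1}\Z}\sign(\nu)\,\nu^p\,|\nu|^{-s}e^{-2\pi i\nu y}
\]
extends meromorphically, is regular at $0$, and
\[
 Z(0)=2\,p!\,y_1\lim_{R\to\infty}\sum_{q\in\Z,\ 0<|y+qy_1|\le R}
 \frac{e^{2\pi i\vartheta qy_1}}{\big(2\pi i(y+qy_1)\big)^{p+1}} .
\]
\end{lem}

\begin{proof}
Let $\Theta(x)$ be the series obtained by replacing $|\nu|^{-s}$ with $e^{-x|\nu|}$. Its Mellin transform is $\Gamma(s)Z(s)$. The function $\sign(\nu)\nu^pe^{-x|\nu|}$ is integrable and of bounded variation, and its value at $0$ is the mean of its one-sided limits. So the Poisson summation formula applies, with symmetric partial sums. With $z_q=2\pi i(y+qy_1)$, it gives
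\[
 \Theta(x)=p!\,y_1\sum_{q\in\Z}e^{2\pi i\vartheta qy_1}
 \big((z_q+x)^{-p-1}+(z_q-x)^{-p-1}\big).
\]
A term with $z_q=0$ is a multiple of $x^{-p-1}$. Every other term differs from its value at $x=0$ by $O(x^2|z_q|^{-p-3})$. Hence the limit in the assertion exists, and, with $Z_0$ the asserted value,
\[
 \Theta(x)=\text{const}\cdot x^{-p-1}+Z_0+O(x^2)\quad\text{as $x\to0$.}
\]
Since $\Theta$ decays exponentially at infinity, $Z$ is regular at $0$ with $Z(0)=Z_0$. Expanding to higher order in $x$ gives the continuation to the whole plane.
\end{proof}

\end{document}
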